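# Minimum Manhattan networks: a logarithmic approximation in three dimensions and a smaller exponent in every higher dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best known approximation ratio for the minimum Manhattan network problem on $n$ points in fixed dimension $d\ge 3$ is $O(\log^{d+1}n)$. We give an $O(\log n)$-approximation for $d=3$. For every fixed $d\ge4$ we obtain the ratio $(\log n)^{\alpha(d)+o(1)}$, where $\alpha(d)\le\min\{d-2,\ d+\frac12-\sqrt{2d-4}\}$.

## 1. Introduction

Let $T\subset\mathbb R^d$ be a set of $n$ *terminals*. A *Manhattan network* is a set of axis-parallel segments whose union contains, for every two terminals, a path whose length is their $L_1$-distance. The *minimum Manhattan network problem* (MMN) asks for such a network of minimum total length. We denote this length by $\mathrm{OPT}$.

**Previous results.** The problem was introduced by Gudmundsson, Levcopoulos and Narasimhan [10]. In the plane it is NP-hard [6] and has a 2-approximation [5]. In three dimensions it has no PTAS unless P = NP [11].

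Das, Gansner, Kaufmann, Kobourov, Spoerhase and Wolff [8] gave an $O(n^\varepsilon)$-approximation for every fixed $d$ and $\varepsilon>0$. They asked whether an $O(1)$- or $O(\log n)$-approximation exists in dimensions above two. Das, Fleszar, Kobourov, Spoerhase, Veeramoni and Wolff [7] then obtained the ratio $O(\log^{d+1}n)$, even for the generalized problem in which only prescribed pairs must be connected. To my knowledge, this is still the best ratio for MMN in every dimension $d\ge3$.

**New results.** No general-position assumption is needed.

**Theorem 1.** MMN in $\mathbb R^3$ has a polynomial-time $O(\log n)$-approximation algorithm.

**Theorem 2.** For every fixed $d\ge4$, MMN in $\mathbb R^d$ has a polynomial-time approximation algorithm with ratio $(\log n)^{\alpha(d)}(\log\log n)^{O(d)}$, where
$$\alpha(d)=\max_{\substack{g+k=d\\ g,k\ge1}}\left(k-\frac{\lceil k/2\rceil-1}{g}\right)\le\min\Big\{d-2,\ d+\tfrac12-\sqrt{2d-4}\Big\}.$$

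The exponents of $\log n$ compare as follows.

| $d$ | 3 | 4 | 5 | 6 | 7 | 10 | 50 |
|---|---|---|---|---|---|---|---|
| Das et al. [7] | 4 | 5 | 6 | 7 | 8 | 11 | 51 |
| This paper | 1 | 2 | 3 | 3.5 | 4 | 6.5 | 40.6 |

Theorem 1 answers the $O(\log n)$ question of [8] in three dimensions. The constant-factor question remains open. Both proofs use the fact that all pairs must be connected, and I make no claim about the generalized problem.

**Borrowed ideas.** The reduction to one direction, and the use of rectangle piercing to place long parallel segments, come from [8]. The coordinatewise decomposition in Section 4 is a variant of the one in [7]. The lower bound in Section 3.3 is analogous to the strip bounds used in the plane [5]. Averaging over grid shifts is a standard device; see Arora [3].

## 2. Tools

### 2.1 Conventions

Constants in $O(\cdot)$ may depend on $d$. Distances $\|p-q\|$ and diameters refer to the $L_\infty$-norm. We write $p\le q$ for the coordinatewise order, $p\wedge q$ for the coordinatewise minimum, and $\mathrm{box}(p,q)$ for the closed box spanned by $p$ and $q$. Also, $[d]=\{1,\dots,d\}$.

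A rectilinear path is *increasing* if no coordinate decreases along it. Increasing paths are shortest $L_1$-paths and are closed under concatenation. By running the algorithm on all $2^d$ coordinate reflections of $T$, it suffices to connect the pairs $s\le t$ by increasing paths. Throughout, $\mathrm{OPT}$ refers to the full problem.

Rescale so that $T$ has diameter $L$, a power of two with $n^2\le L<2n^2$. Then $\mathrm{OPT}\ge L$. To *join* $p$ to $q\ge p$ means to add any increasing path from $p$ to $q$. A constant number of joins of length $O(1)$ per terminal pair costs $O(n^2)=O(\mathrm{OPT})$ in total. We call such joins *free*.

A *scale* is a power of two in $[1,L]$, so there are $O(\log n)$ scales. A *dyadic interval* has the form $[j\lambda,(j+1)\lambda)$, where $j\in\mathbb Z$ and $\lambda$ is a scale. A *$\lambda$-cell* is a product of dyadic intervals of length $\lambda$. Its lower and upper corners are $\mathrm{bot}(Q)$ and $\mathrm{top}(Q)$.

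Let $Q_\lambda(s)$ be the $\lambda$-cell containing $s$. The point $\mathrm{top}(Q_\lambda(s))$ is at least $s$, lies within distance $\lambda$ of $s$, and is nondecreasing in $\lambda$. A set of diameter less than $\lambda$ meets at most $2^d$ $\lambda$-cells.

### 2.2 Two cited results

A point set *pierces* a family of boxes if it meets every box in the family.

**(P1)** (Soto and Telha [12].) Given finite sets $A,B\subset\mathbb R^2$, a minimum piercing set of $\{\mathrm{box}(a,b):a\in A,\ b\in B,\ a\le b\}$ can be computed in polynomial time.

**(P2)** (Aronov, Ezra and Sharir [2]; Ezra [9]; see also [1, 4].) Given $N$ axis-parallel boxes in fixed dimension, a piercing set within a factor $O(\log\log N)$ of the minimum can be computed in polynomial time.

### 2.3 A lower bound and a connector

**Lemma 3.** For every scale $\nu$ there is a set $A_\nu$ of at most $\mathrm{OPT}/\nu$ points with the following property. If $u,v\in T$ and $\|u-v\|\ge\nu$, then some point of $A_\nu\cap\mathrm{box}(u,v)$ lies within distance $\nu$ of $u$.

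*Proof.* Fix an optimal network, and let $\ell_i$ be the total length of its segments parallel to axis $i$. For $\theta$ uniform in $[0,\nu)$, these segments meet the hyperplanes $x_i\in\theta+\nu\mathbb Z$ in at most $\ell_i/\nu$ points in expectation. For each $i$, fix a value of $\theta$ meeting this bound. Let $A_\nu$ consist of all the resulting intersection points.

Follow the network's shortest path from $u$ to $v$ until it first reaches distance $\nu$ from $u$. This piece lies in $\mathrm{box}(u,v)$ and moves by $\nu$ in some coordinate. It therefore contains a point of $A_\nu$. ∎

A *hub* is a pair $(p,\lambda)$ consisting of a point $p$ and a scale $\lambda$, called its *weight*.

**Lemma 4.** Given a finite set of hubs of total weight $H$, one can compute in polynomial time a network of length $O(H)$ with the following property. For all hubs $(p,\lambda)$ and $(q,\mu)$ with $p\le q$ and $\|p-q\|\le2\min(\lambda,\mu)$, it contains an increasing path from $p$ to $q$.

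*Proof.* For each such pair, define a point $m$ as follows. If $p_i=q_i$, put $m_i=p_i$. Otherwise choose $\delta_i\in\{2^j:j\in\mathbb Z\}$ with $\delta_i\le q_i-p_i<2\delta_i$, and let $m_i$ be a multiple of $\delta_i$ in $[p_i,q_i]$.

Walk from $p$ to $m$, changing one coordinate at a time in order of nonincreasing $\delta_i$. Walk from $q$ to $m$ in the same way. Together the two walks form an increasing path from $p$ to $q$. The network is the union of all these paths.

Fix a hub $(p,\lambda)$ and consider all walks that start there. A segment with parameter $\delta=2\lambda/2^j$ has length less than $2\delta$. It is determined by the list of triples $(i,\delta_i,m_i)$ used by its walk up to and including that segment. Each triple satisfies $\delta\le\delta_i\le2\lambda$, and $m_i$ is a multiple of $\delta_i$ within $2\delta_i$ of $p_i$. Hence there are $O((j+1)^d)$ such lists.

The union of the walks from this hub therefore has length $O\big(\lambda\sum_{j\ge0}(j+1)^d2^{-j}\big)=O(\lambda)$. ∎

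## 3. Three dimensions

Each pair $s\le t$ will use one long segment, its *spine*. A chain of hubs leads from $s$ towards the spine, and a planar connector completes the path. The same construction is applied from $t$.

### 3.1 Spines

Pairs at distance less than 4 are joined for free. By treating the three coordinates in turn, we may restrict attention to pairs $s\le t$ with $t_1-s_1=\|t-s\|\ge4$. The scale $\nu$ of such a pair is defined by
$$4\nu\le t_1-s_1<8\nu.$$

For every pair of cells $(Q,Q')=(Q_\nu(s),Q_\nu(t))$ arising in this way, apply (P1) to the projections of $T\cap Q$ and $T\cap Q'$ onto coordinates 2 and 3. For each piercing point $h=(h_2,h_3)$, add the *spine*
$$[\mathrm{bot}(Q)_1,\ \mathrm{top}(Q')_1]\times\{h\}.$$
Its length lies between $\nu$ and $10\nu$, and its endpoints have integer first coordinates.

Any $u\in Q$ and $v\in Q'$ are at distance at least $\nu$. By Lemma 3, the projections of the points of $A_\nu$ within distance $\nu$ of $Q$ pierce all rectangles of this instance. Each point of $A_\nu$ is counted for $O(1)$ pairs $(Q,Q')$. Thus there are $O(\mathrm{OPT}/\nu)$ spines of scale $\nu$, and the sum of all spine lengths is
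$$W=O(\mathrm{OPT}\log n).$$

Assign to each pair $(s,t)$ a spine of its cell pair with $s_i\le h_i\le t_i$ for $i=2,3$. This spine spans $[s_1,t_1]$ in the first coordinate.

**Proposition 5.** In polynomial time one can add segments of total length $O(W+\mathrm{OPT}\log n)$ so that, for every pair $(s,t)$, there is an increasing path from $s$ to a point of its spine with first coordinate at most $s_1+\nu$.

The proof uses only the stated properties of the spines, not their alignment with the cells. It therefore also applies after the reflection $p\mapsto-p$, with $s$ and $t$ exchanged. This gives an increasing path to $t$ from a point of the same spine with first coordinate at least $t_1-\nu$. Since $s_1+\nu\le t_1-\nu$, the spine connects the two paths. So Proposition 5 implies Theorem 1.

To prove the proposition, put $\gamma=\max(h_2-s_2,\,h_3-s_3)<8\nu$ for each pair. If $\gamma<4$, join $s$ to $(s_1,h)$ for free. By running the construction twice, with coordinates 2 and 3 exchanged, we may restrict attention to pairs with $\gamma=h_2-s_2\ge4$. Define the scale $\lambda$ of the remaining connection by
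$$4\lambda\le\gamma<8\lambda.$$
Then $\lambda\le\nu$. We call the third coordinate *height*.

### 3.2 Forests in the cross-sections

For $x\in\mathbb Z$, let $P_x\subset\mathbb R^2$ be the set of positions of the spines that meet the plane with first coordinate $x$. Then $\sum_x|P_x|\le2W$.

For a dyadic square $R$ meeting $P_x$, let $m_x(R)$ be the coordinatewise minimum of $P_x\cap R$. Call $R$ *branching* if its side is at least 2 and at least two of its four quarters meet $P_x$. Let $b_\delta(x)$ be the number of branching squares of side $\delta$. A rooted forest has no more branching vertices than leaves, so $\sum_\delta b_\delta(x)\le|P_x|$.

For $\theta$ uniform in $\{0,\dots,L-1\}$,
$$\mathbb E\Big[\sum_\delta\ \sum_{x\equiv\theta\ (\mathrm{mod}\ \delta)}\delta\,b_\delta(x)\Big]=\sum_x\sum_\delta b_\delta(x)\le2W.$$
Find a value of $\theta$ meeting this bound by enumeration. Translate the terminals and spines along the first axis so that $\theta=0$. From now on, cells refer to the translated coordinates.

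For every scale $\delta$, every $x\in\delta\mathbb Z$ and every branching square $R$ of side $\delta$, join $m_x(R)$ to $m_x(R')$ for each quarter $R'$ that meets $P_x$. These joins lie in the plane at $x$ and have total length $O(W)$.

If $R$ is not branching, then $m_x(R)=m_x(R')$ for its only nonempty quarter $R'$. Descending through the squares that contain $h$ therefore gives the following.

> **(F)** Suppose that $x\in\lambda\mathbb Z$, that $h\in P_x$, and that $R\ni h$ is a dyadic square of side $\lambda$. Then the plane at $x$ contains an increasing network path from $m_x(R)$ to a point $m\le h$ with $\|h-m\|<1$.

### 3.3 Hubs along a sorted tour

Sort the terminals lexicographically by coordinates 3, 2, 1, obtaining $u^1,\dots,u^n$. Let $\ell=\sum_j\|u^{j+1}-u^j\|$.

**Lemma 6.** $L\le\ell\le6\,\mathrm{OPT}$.

*Proof.* The first inequality is the triangle inequality. For the second, an optimal network has length at least $\|u^{j+1}-u^j\|$ inside $\mathrm{box}(u^j,u^{j+1})$. It suffices to show that every point $p$ lies in at most six of these boxes.

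Consider the consecutive pairs whose box contains $p$ and whose first difference in the lexicographic comparison is in coordinate $i$. All their terminals agree with $p$ in the earlier coordinates of that comparison. Their intervals $[u^j_i,u^{j+1}_i]$ are therefore nondegenerate and have disjoint interiors. Since all these intervals contain $p_i$, there are at most two for each $i$. ∎

Put $\tau(u^j)=\sum_{i<j}\|u^{i+1}-u^i\|$. For a scale $\mu$, a *$\mu$-block* is a maximal set of terminals with the same value of $\lfloor\tau/\mu\rfloor$. Each $\mu$-block is consecutive in the sorted order, has diameter less than $\mu$, and lies in a single block of each larger scale. By Lemma 6 there are $O(\mathrm{OPT}/\mu)$ $\mu$-blocks. Let $z_\mu(s)$ be the largest height in the $\mu$-block of $s$.

For each pair under consideration and each scale $\mu\le\lambda$, create the hub $(q^\mu,\mu)$, where
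$$q^\mu=\mathrm{top}(Q_\mu(s))\wedge\big(\infty,\ \infty,\ \min(z_\mu(s),h_3)\big).$$
Identical hubs are created only once. We bound their total weight in two cases.

* **$z_\mu(s)\le h_3$.** The hub is determined by a $\mu$-block and one of the at most eight $\mu$-cells that the block meets. These hubs have total weight $O(\mathrm{OPT})$ per scale.
* **$z_\mu(s)>h_3$.** The block contains a terminal of height at most $h_3$, namely $s$, and a terminal of greater height. For a given spine, at most one $\mu$-block has this property. A spine of scale $\nu$ thus accounts for weight at most $8\sum_{\mu\le\nu}\mu<16\nu$.

The total weight is $O(\mathrm{OPT}\log n+W)$. Add the network of Lemma 4 for these hubs.

For each pair we have $s\le q^1\le q^2\le q^4\le\dots\le q^\lambda$ and $\|q^\mu-s\|\le\mu$. Hence Lemma 4 connects consecutive hubs. After a free join from $s$ to $q^1$, there is an increasing path from $s$ to $q^\lambda$.

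### 3.4 From the last hub to the spine

For each hub $(q,\mu)$, add the following in the plane at $x=q_1$. We identify $q$ with its position $(q_2,q_3)$ in this plane.

1. Add the segment of length $8\mu$ that starts at $q$ and runs in the positive direction of axis 2.
2. For each dyadic square $R$ of side $\mu$ that meets $P_x$ and is at distance at most $8\mu$ from $q$, join $\mathrm{bot}(R)$ to $m_x(R)$. If $q\le\mathrm{bot}(R)$, also join $q$ to $\mathrm{bot}(R)$.

This costs $O(\mu)$ per hub, and hence $O(\mathrm{OPT}\log n+W)$ in total.

Now fix a pair, and let $q=q^\lambda$ and $x=q_1$. Then $x\in\lambda\mathbb Z$ and $s_1<x\le s_1+\nu$, so $h\in P_x$. Let $R$ be the dyadic square of side $\lambda$ containing $h$. We have
$$q_2\le s_2+\lambda\le h_2-\lambda<\mathrm{bot}(R)_2,\qquad q_3\le h_3,\qquad \|h-q\|\le\gamma<8\lambda.$$
Item 2, property (F) and one free join give an increasing path $\Pi$ from $\mathrm{bot}(R)$ to $h$.

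If $q_3\le\mathrm{bot}(R)_3$, item 2 joins $q$ to the start of $\Pi$. Otherwise $\Pi$ contains a point of height $q_3$. The second coordinate of this point lies in $[q_2,h_2]$, so the point lies on the segment from item 1.

In both cases there is an increasing path from $q$ to the spine point $(x,h)$. All steps take polynomial time. This proves Proposition 5 and Theorem 1. ∎

## 4. Higher dimensions

We route each pair $s\le t$ through a piercing point $h$. The path from $s$ to $h$ is built backwards, from coarse scales to fine ones, while maintaining a box around $s$.

Suppose the box contains a distant terminal $v$ that is at least as large as $s$ in half of the box's narrow coordinates. The optimum must connect $s$ to $v$, so piercing supplies shared hubs in those coordinates. Of any two distant terminals in a box, one helps the other in this way. Hence the terminals without a helper occupy only $O(1)$ cells, and they can be given separate hubs. Balancing the two costs gives $\alpha(d)$.

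In this section, $\tilde O(\cdot)$ hides a factor $(\log\log n)^{O(d)}$.

### 4.1 Nodes

On each axis we define a laminar family of intervals, called *nodes*.

* The *dyadic nodes* are the dyadic intervals that contain a terminal coordinate on that axis.
* Inside each dyadic node of length 1, build a balanced binary tree whose leaves are the distinct terminal coordinates in sorted order. Each tree vertex gives a *rank node*, the closed interval spanned by its leaves.

Every node has at most two children, and every terminal coordinate forms a singleton node. Choose an integer $K=\Theta(\log n)$ with $K\ge2$ such that there are at most $K$ scales and every real number lies in at most $K$ nodes of each axis.

For a scale $\nu$, a *$\nu$-node* is a node of length at most $\nu$. A node is *$\nu$-wide* if it is dyadic and has length at least $\nu/K^d$. Otherwise it is *$\nu$-narrow*. Subnodes of a $\nu$-narrow node are $\nu$-narrow. For every scale $\lambda\ge\nu/K^d$, a $\nu$-narrow node is strictly contained in a dyadic interval of length $\lambda$.

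For $y\in\mathbb R$, consider the inclusion-maximal $\nu$-nodes on axis $i$ that are contained in $(-\infty,y]$. Let $M_i(y,\nu)$ consist of those that meet $[y-2\nu,y]$. Apart from $O(1)$ members of length $\nu$, every member is a child of a node containing $y$. This gives three properties.

* **(M1)** The members are disjoint, lie in $[y-3\nu,y]$, and cover all terminal coordinates in $[y-2\nu,y]$.
* **(M2)** There are $O(K)$ members, and $O(1)$ dyadic members of any given length.
* **(M3)** For every scale $\lambda\ge\nu/K^d$, the $\nu$-narrow members lie in $[y-2\lambda,y]$.

### 4.2 Piercing instances and records

An *instance* $(\nu,J,I)$ consists of a scale $\nu$, a set $J\subseteq[d]$, and a $\nu$-node $I_i$ on each axis $i\notin J$. An ordered terminal pair $(u,v)$ is a *demand* of this instance if

* $\|u-v\|\ge\nu$;
* $u_i\le v_i$ for all $i\in J$;
* for all $i\notin J$, we have $u_i\in I_i$, and either $v_i\in I_i$ or $I_i$ has length $\nu$.

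Only polynomially many instances have demands. For each of them, use (P2) to pierce the boxes
$$\prod_{i\in J}\big[u_i,\ \min(v_i,u_i+\nu)\big]\subset\mathbb R^J$$
of its demands. If $J=\emptyset$, the piercing set is the single point of $\mathbb R^\emptyset$. Piercing points of different instances are regarded as distinct.

A *record* consists of an instance $(\nu,J,I)$, one of its piercing points $h$, and a box $C=\prod_iC_i$ with
$$C_i\in M_i(h_i,\nu)\quad(i\in J),\qquad C_i=I_i\quad(i\notin J).$$
Its *type* is $(\nu,J,G)$, where $G$ is the set of coordinates in which $C_i$ is $\nu$-wide. Put
$$g=|G|,\qquad k=d-g,\qquad f=|[d]\setminus(J\cup G)|.$$
**We keep only the records that satisfy $J=[d]$, or both $g\ge1$ and $f\le k/2$.** In particular, $f\le k/2$ always holds.

The *ceiling* of a record is the point $r$ defined as follows. For $i\in J$, put $r_i=h_i$. For $i\notin J$, let $r_i$ be the largest terminal coordinate in $I_i$. The ceiling depends only on the instance and on $h$, and it has the following property.

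> **(R)** Every terminal coordinate in $C_i$ is at most $r_i$. Every dyadic $\nu$-node $D\supsetneq C_i$ satisfies $r_i<\sup D$.

For $i\in J$, this follows from the definition of $M_i$. For $i\notin J$, the second statement holds because $r_i\in D$ and $D$ is open on the right.

### 4.3 Helpers and hubs

Fix a record of scale $\nu$, a terminal $s\in C$ and a scale $\lambda\le\nu$. Let $N$ be the set of coordinates in which $C_i$ is $\lambda$-narrow. A terminal $v$ is a *$\lambda$-helper* of $s$ in this record if $\|v-s\|\ge\lambda$ and there is a set $J'\subseteq N$ with $|J'|\ge|N|/2$ such that
$$s_i\le v_i\le r_i\quad(i\in J'),\qquad v_i\in C_i\quad(i\notin J').$$

**Lemma 7.** If $s$ has a $\lambda$-helper, then there is a kept record of scale $\lambda$ whose box contains $s$ and whose ceiling $r'$ satisfies $r'\le r$.

*Proof.* Let $v$, $N$ and $J'$ be as above. Let $D_i$ be the dyadic interval of length $\lambda$ containing $s_i$.

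For $i\in N$ we have $C_i\subsetneq D_i$, so $r_i<\sup D_i$ by (R). Either helper condition then gives $v_i\in D_i$. Since $\|v-s\|\ge\lambda$, it follows that $N\ne[d]$.

For $i\notin J'$, let $I'_i=C_i\cap D_i$, which is the smaller of these two nodes. Then $(s,v)$ is a demand of $(\lambda,J',I')$. So this instance has a piercing point $h'$ with
$$s_i\le h'_i\le\min(v_i,s_i+\lambda)\qquad(i\in J').$$
For $i\in J'$, let $C'_i$ be the member of $M_i(h'_i,\lambda)$ containing $s_i$. For $i\notin J'$, let $C'_i=I'_i$.

This record's box contains $s$, and its ceiling satisfies $r'\le r$. Indeed, $r'_i=h'_i\le v_i\le r_i$ on $J'$, and elsewhere $r'_i$ is a terminal coordinate in $C_i$.

It remains to check that the record is kept. For $i\notin J'$, the node $C'_i$ is $\lambda$-wide exactly when $C_i$ is. For $i\in J'$, the node $C'_i$ is $\lambda$-narrow. Otherwise it would be a dyadic $\lambda$-node strictly containing $C_i$ with $\sup C'_i\le h'_i\le r_i$, contradicting (R).

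The narrow coordinates of the new record are therefore exactly those in $N$. Its parameters satisfy $g=d-|N|\ge1$, $k=|N|$ and $f=|N\setminus J'|\le k/2$. ∎

For each type, define
$$\Lambda=K^{(k-1-f)/\max(g,1)}\quad\text{if }k\ge1,\qquad \Lambda=1\quad\text{if }k=0.$$
Then $1\le\Lambda\le K^d$. For each record and each scale $\lambda\le\nu$, create the hub
$$\big(r\wedge\mathrm{top}(Q_\lambda(s)),\ \lambda\big)$$
for the following terminals $s$:

* **(a)** if $\lambda\ge\nu/\Lambda$, for every terminal $s\in C$;
* **(b)** if $\lambda<\nu/\Lambda$, for every terminal $s\in C$ that has no $\lambda$-helper in this record.

Also create the hub $(h,\nu)$ for every piercing point $h$ of an instance with $J=[d]$. Identical hubs are created only once. Build the network of Lemma 4 on all these hubs.

### 4.4 Feasibility

**Lemma 8.** Let $h$ be a piercing point of the instance with scale $\nu$ and $J=[d]$. Let $s\le h$ be a terminal with $\|h-s\|\le2\nu$. After one join of length $O(1)$, the network contains an increasing path from $s$ to $h$.

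*Proof.* For $\lambda=\nu,\nu/2,\dots,1$ we choose a record of scale at least $\lambda$ whose box contains $s$. Writing $r^\lambda$ for its ceiling, we ensure that $r^\lambda\le r^{2\lambda}$ for $\lambda<\nu$, and that
$$q^\lambda=r^\lambda\wedge\mathrm{top}(Q_\lambda(s))$$
is a hub of weight $\lambda$.

For $\lambda=\nu$, property (M1) gives a record with piercing point $h$ whose box contains $s$. Rule (a) creates $q^\nu$.

For $\lambda<\nu$, consider the record chosen at $2\lambda$. If $s$ has no $\lambda$-helper in it, retain this record; then rule (a) or (b) creates $q^\lambda$. Otherwise switch to the record given by Lemma 7; then rule (a) creates $q^\lambda$.

By (R), $s\le q^1\le q^2\le q^4\le\dots\le q^\nu\le h$. Also $\|q^\lambda-s\|\le\lambda$. Lemma 4 thus connects consecutive hubs in this sequence, including $q^\nu$ and $h$. Finally, join $s$ to $q^1$. ∎

Run the construction a second time on $-T$, and reflect the resulting network back. In this second run, enlarge the piercing sets with $J=[d]$ by the reflections of the corresponding sets from the first run. This changes the size bounds below by at most a factor of two.

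Pairs at distance less than 1 are joined for free. For any other pair $s\le t$, choose $\nu$ with $\nu\le\|t-s\|<2\nu$. The pair is a demand of the instance with scale $\nu$ and $J=[d]$, so that instance has a piercing point $h$ with $s\le h\le t$.

Applying Lemma 8 in both runs gives increasing paths from $s$ to $h$ and from $h$ to $t$, using two free joins. Thus the network is feasible. There are polynomially many records and hubs, so the construction takes polynomial time.

### 4.5 Cost

Fix a scale $\nu$ and put $m=\mathrm{OPT}/\nu$. Call a node *large* if it is dyadic with length in $[\nu/K^{2d},\nu]$. There are $O(\log K)$ such lengths. Every $\nu$-wide $\nu$-node is large.

**Lemma 9.** Fix $J,E\subseteq[d]$.

1. The instances $(\nu,J,I)$ in which $I_i$ is large for all $i\in E\setminus J$ have $\tilde O(K^{d-|J\cup E|}m)$ piercing points in total.
2. There are $\tilde O(K^{d-|E|}m)$ records with these values of $\nu$ and $J$ in which $C_i$ is large for all $i\in E$.

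*Proof.* Call a point $a\in A_\nu$ *relevant* to $(\nu,J,I)$ if, for each $i\notin J$, either $a_i\in I_i$, or $I_i$ has length $\nu$ and is at distance at most $\nu$ from $a_i$.

For a demand $(u,v)$, the point supplied by Lemma 3 is relevant, and its projection to $\mathbb R^J$ lies in the demand's box. By (P2), the computed piercing set therefore has size at most $O(\log\log n)$ times the number of relevant points.

For a fixed $a$, relevance leaves $O(K)$ choices for each $I_i$. It leaves only $O(\log K)$ choices if $I_i$ must be large. Since $|A_\nu|\le m$, part 1 follows.

By (M2), each piercing point has $O(K)$ choices of $C_i$ for $i\in J\setminus E$, and $O(\log K)$ choices for $i\in J\cap E$. This gives part 2. ∎

In particular, the hubs $(h,\nu)$ have total weight $\tilde O(\mathrm{OPT})$ per scale.

Now fix a type $(\nu,J,G)$. By Lemma 9 with $E=G$, there are $\tilde O(K^km)$ records of this type, and they use $\tilde O(K^fm)$ piercing points.

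**Lemma 10.** The hubs created by rule (a) for this type have total weight $\tilde O(K^f\Lambda^{\max(g,1)-1}\,\mathrm{OPT})$.

*Proof.* Fix a piercing point, and hence the ceiling. A hub of weight $\lambda$ is then determined by its $\lambda$-cell. Rule (a) uses only scales $\lambda\ge\nu/\Lambda\ge\nu/K^d$.

Consider all boxes of this type that belong to the piercing point. In each coordinate $i\in G$, they meet $O(\nu/\lambda)$ dyadic intervals of length $\lambda$. For $i\in J$ this follows from (M1); for $i\notin J$, the side is a fixed $\nu$-node.

In each coordinate $i\notin G$, they meet $O(1)$ such intervals. For $i\in J$ this follows from (M3); for $i\notin J$, the side is a fixed $\nu$-narrow node.

The total weight for this piercing point is therefore
$$\sum_{\nu/\Lambda\le\lambda\le\nu}O\big(\lambda(\nu/\lambda)^g\big)=\tilde O\big(\nu\Lambda^{\max(g,1)-1}\big).$$
Multiplying by $\tilde O(K^fm)$ proves the lemma. ∎

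**Lemma 11.** The hubs created by rule (b) for this type have total weight $\tilde O\big((1+K^{k-1}/\Lambda)\,\mathrm{OPT}\big)$.

*Proof.* Let $s,s'$ be terminals in the box of one record, with $\|s-s'\|\ge\lambda$. One of them is at least as large as the other in at least half of the $\lambda$-narrow coordinates. By (R), it is a $\lambda$-helper of the other.

So the terminals of this box without a $\lambda$-helper have diameter less than $\lambda$. Each record therefore creates at most $2^d$ hubs of weight $\lambda$ by rule (b).

This proves the lemma when $k=0$. For general $k$, it shows that the scales $\lambda<\nu/K^d$ contribute $\tilde O(K^km\cdot\nu/K^d)=\tilde O(\mathrm{OPT})$.

Now let $k\ge1$ and $\nu/K^d\le\lambda<\nu/\Lambda$. We show that rule (b) creates $\tilde O(K^{k-1}m)$ hubs of weight $\lambda$. Summing the geometric series over $\lambda$ then proves the lemma.

Call a record *stable* if its $\lambda$-wide coordinates are exactly those in $G$. An unstable record has a side $C_i$ with $i\notin G$ that is $\lambda$-wide, and this side is large. By Lemma 9 with $E=G\cup\{i\}$, summed over $i$, there are only $\tilde O(K^{k-1}m)$ unstable records. Each creates at most $2^d$ hubs of weight $\lambda$.

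For the stable records, put $J_0=J\setminus G$. Then $|J_0|=k-f\ge k/2$. Fix a piercing point $h$, and number the members of each $M_i(h_i,\nu)$ from left to right. The sides of a record in the coordinates $J_0$ then define an integer index vector. Put two stable records of $h$ in the same *class* if

* their sides agree outside $J_0$, and
* their index vectors differ by an integer multiple of $(1,\dots,1)$.

There are $\tilde O(1)$ choices for the sides outside $J_0$. The index vectors lie in a $(k-f)$-dimensional grid of side $O(K)$, which has $O(K^{k-f-1})$ diagonals. Over all piercing points, there are thus $\tilde O(K^{k-1}m)$ classes.

Take terminals $s\in C$ and $s'\in C'$ from two different records in one class, with $\|s-s'\|\ge\lambda$. We may assume that $C'_i$ lies to the right of $C_i$ for every $i\in J_0$. The records have the same ceiling $r$, so
$$s_i\le s'_i\le r_i\quad(i\in J_0),\qquad s'_i\in C'_i=C_i\quad(i\notin J_0).$$
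By stability, $J_0$ consists of at least half of the $\lambda$-narrow coordinates of $C$. Hence $s'$ is a $\lambda$-helper of $s$.

Together with the first paragraph, this shows that the terminals to which rule (b) applies in an entire class have diameter less than $\lambda$. Since the class has a single ceiling, it creates at most $2^d$ hubs of weight $\lambda$. ∎

**Proof of Theorem 2.** If $k=0$, then $f=0$ and $\Lambda=1$. If $g=0$, then $J=[d]$, $f=0$ and $\Lambda=K^{k-1}$. In both cases, Lemmas 10 and 11 bound the weight of the type by $\tilde O(\mathrm{OPT})$.

If $g,k\ge1$, the choice of $\Lambda$ and the bound $f\le\lfloor k/2\rfloor$ give
$$K^f\Lambda^{g-1}=\frac{K^{k-1}}{\Lambda}=K^{\,k-1-(k-1-f)/g}\le K^{\,k-1-(\lceil k/2\rceil-1)/g}\le K^{\alpha(d)-1}.$$
There are $O(K)$ types, and $\alpha(d)\ge1$. The total hub weight is therefore $\tilde O(K^{\alpha(d)}\,\mathrm{OPT})$. By Lemma 4, the same bound holds for the length of the network.

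It remains to bound $\alpha(d)$ for $d\ge4$. If $g\ge2$, the corresponding term is at most $k\le d-2$. If $g=1$, then $k=d-1\ge3$, and the term is at most $k-1=d-2$. Finally, by the AM–GM inequality,
$$k-\frac{\lceil k/2\rceil-1}{g}\le d+\frac12-\Big(g+\frac{d-2}{2g}\Big)\le d+\frac12-\sqrt{2d-4}.\qquad∎$$
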